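\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sc}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\hg}{\hat g}
\newcommand{\hG}{\hat G}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The modulus of continuity of the fibered rotation number]{The optimal modulus of continuity of the fibered rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte, Gorodetski and Kleptsyn found a formula for the increments of the fibered rotation number, and deduced that it is H\"older continuous for i.i.d.\ circle diffeomorphisms with no common invariant measure. We determine its regularity with no assumption on the dynamics. For Lipschitz families of finitely many $C^{1+\tau}$ diffeomorphisms with $\tau>1/2$, the optimal modulus of continuity is $(\log 1/\eps)^{-2}$. For $\tau\le 1/2$ the critical power of the logarithm is $3/(2-\tau)$. For arbitrary $C^{1+\tau}$-bounded distributions the modulus $(\log 1/\eps)^{-2}$ holds at each parameter, but not uniformly. In the $C^2$ case there is a dichotomy: on each side of each parameter, the rotation number of a uniformly increasing family is either H\"older or has increments of order exactly $(\log 1/\eps)^{-2}$, according to an explicit criterion.
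\end{abstract}

\maketitle

\section{Introduction}

The dependence of the rotation number on a parameter is an old subject in one-dimensional dynamics. For a strictly monotone $C^2$ family of circle diffeomorphisms, Graczyk \cite{Gr} proved that it is $\frac12$-H\"older. Lang \cite{La} recently showed that this exponent is sharp, and that H\"older continuity generically fails in the $C^1$ category. For cocycles over an arbitrary ergodic transformation, Gorodetski and Kleptsyn \cite{GK} obtained the modulus of continuity $(\log 1/\eps)^{-1}$, a non-linear version of the Craig--Simon theorem on the integrated density of states.

Much more is known when the maps are chosen independently. Duarte, Gorodetski and Kleptsyn \cite[Theorems 2.3 and 2.4]{DGK} expressed the increment $\rho(E_2)-\rho(E_1)$ through invariant or stationary measures. Combining their formula with \cite{GKM}, they showed that $\rho$ is H\"older continuous if for no parameter the maps have a common invariant measure \cite[Theorem 2.6]{DGK}. They also gave an example with common fixed points in which $\rho(\eps)-\rho(0)\gtrsim(\log 1/\eps)^{-2}$, see \cite[Section 4.3]{DGK}. To our knowledge, when invariant measures are allowed, the best general upper bound has remained the one from \cite{GK}, which makes no use of independence.

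Here we close this gap. Our main result, Theorem \ref{t.uniform}, says that \emph{every} Lipschitz family of finitely many $C^2$-bounded diffeomorphisms satisfies
\begin{equation}\label{e.main}
|\rho(E_2)-\rho(E_1)|\le C\left(\log |E_2-E_1|^{-1}\right)^{-2}
\quad\text{for } 0<|E_2-E_1|\le \tfrac12 .
\end{equation}
Thus the example from \cite{DGK} is the worst possible. In fact $C^{1+\tau}$ smoothness with $\tau>1/2$ is enough, and for $\tau<1/2$ the estimate is false. We find the critical exponent for every $\tau$. For infinitely many maps, \eqref{e.main} holds with a constant depending on $E_1$ (Theorem \ref{t.point}), and this dependence cannot be avoided. Finally, Theorem \ref{t.dich} replaces the sufficient condition of \cite{DGK} by a necessary and sufficient condition for H\"older continuity at a given parameter.

The order $(\log 1/\eps)^{-2}$ is known in spectral theory as Dyson's singularity \cite{Dy}. It was established for the density of states of random hopping models at zero energy by Kotowski and Vir\'ag \cite{KV}, and for related models by De Moor, Sadel and Schulz-Baldes \cite{DSS}; see also the example of Duarte, Klein and Santos \cite{DKS}. These works concern particular projective cocycles near one critical energy. The picture behind them, a centered random walk crossing an interval of length $\log 1/\eps$, also underlies our treatment of finite orbits. Our results show that this is the worst singularity a smooth non-linear system can have at a parameter, and in the $C^2$ case the only obstruction to H\"older continuity there. For pointwise logarithmic estimates of Lyapunov exponents, see \cite{TV, Ta}.

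\subsection*{Plan of the paper}
The results are stated in Section \ref{s.main}. Section \ref{s.tools} contains a pointwise version of the increment formula and two comparison lemmas. We treat systems with a short approximate finite orbit in Section \ref{s.cycles}, and systems without one in Section \ref{s.uniform}, which completes the proof of Theorem \ref{t.uniform}. Theorems \ref{t.point} and \ref{t.dich} are proved in Sections \ref{s.point} and \ref{s.dich}. The examples are in Section \ref{s.examples}.

\section{Main results}\label{s.main}

We work with increasing homeomorphisms of $\R$ commuting with $x\mapsto x+1$, and use the same letters for the induced maps of $\Sc=\R/\Z$. For $0<\tau\le1$ and $A\ge1$, let $\cD(\tau,A)$ be the set of such maps $f$ that are $C^1$ diffeomorphisms and satisfy
\[
|\log (f^{\pm1})'(x)-\log (f^{\pm1})'(y)|\le A|x-y|^\tau,\qquad x,y\in\R .
\]
Since $f'=1$ somewhere, this implies $e^{-A}\le f'\le e^A$.

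A \emph{system} is a measurable family $g=(g_\omega)$ of homeomorphisms as above, indexed by a probability space $(\Omega,\Prob)$, with $g_\omega(0)$ bounded. For independent $\omega_1,\omega_2,\dots$ put $G_n=g_{\omega_n}\circ\dots\circ g_{\omega_1}$. The fibered rotation number $\rho(g)=\lim G_n(x)/n$ exists almost surely, is not random, and does not depend on $x$; see \cite[Proposition 2.1]{DGK}. Set
\[
\Delta^\pm(\eps)=|\rho(g\pm\eps)-\rho(g)|,\qquad \Delta(\eps)=\max(\Delta^+(\eps),\Delta^-(\eps)).
\]
By monotonicity, $|\rho(\hg)-\rho(g)|\le\Delta(\eps)$ for every \emph{$\eps$-perturbation} $\hg$ of $g$, that is, every system with $|\hg_\omega(x)-g_\omega(x)|\le\eps$ for all $\omega,x$. No smoothness of $\hg$ is needed.

A \emph{Lipschitz family} consists of systems $g_E$ over the same $(\Omega,\Prob)$, with $E$ in a compact interval, that take values in one class $\cD(\tau,A)$ and satisfy $|g_{E,\omega}(x)-g_{E',\omega}(x)|\le C_0|E-E'|$. We write $\rho(E)=\rho(g_E)$.

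\subsection{The modulus of continuity}

\begin{theorem}\label{t.uniform}
Let $g$ be a system with values in $\cD(\tau,A)$. Suppose that $\Omega$ is finite and each of its points has probability at least $p>0$. If $0<\beta\le 2$ and $\beta<3/(2-\tau)$, then
\[
\Delta(\eps)\le C\,(\log 1/\eps)^{-\beta},\qquad 0<\eps\le \tfrac12,
\]
where $C$ depends only on $\tau,A,p,\beta$. In particular, if $\tau>1/2$, then \eqref{e.main} holds for every Lipschitz family over a finite probability space.
\end{theorem}

For instance, \eqref{e.main} holds for the projective action of any finite set of $SL(2,\R)$ matrices with Lipschitz dependence on $E$, with no irreducibility assumption.

At a fixed system, the restrictions on $\Omega$ and $\tau$ disappear.

\begin{theorem}\label{t.point}
Let $g$ be a system over any probability space, with values in $\cD(\tau,A)$ for some $\tau>0$. Then there is $C=C(g)$ such that
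\[
\Delta(\eps)\le C\,(\log 1/\eps)^{-2},\qquad 0<\eps\le \tfrac12 .
\]
\end{theorem}

\subsection{A criterion for H\"older continuity}

Let $\Gamma$ be the semigroup of circle maps generated by the support of the law of $g_\omega$ in the $C^1$ topology. Discarding a null set, we assume that every $g_\omega$ lies in this support. Let $\cK\subset\Sc$ be the union of the finite orbits of $\Gamma$. The Lyapunov exponent of a finite orbit $O$ is
\[
\lambda(O)=\frac1{\#O}\sum_{a\in O}\E\log g_\omega'(a).
\]

\begin{theorem}\label{t.dich}
Let $g$ be a system over any probability space, with values in $\cD(1,A)$. Consider the following conditions:
\begin{itemize}
\item[(a)] $\cK\neq\emptyset$;
\item[(b)] every finite orbit $O$ has $\lambda(O)=0$, and there are $a\in O$ and $h\in\Gamma$ with $h(a)=a$ and $h'(a)\ne1$;
\item[(c)] for every component $I$ of $\Sc\setminus\cK$ and every $x\in I$, there is $h\in\Gamma$ with $h(I)=I$ and $h(x)>x$ in the order of $I$.
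\end{itemize}
If all three hold, then $\Delta^+(\eps)\asymp(\log 1/\eps)^{-2}$ as $\eps\to0$. Otherwise there are $C,\alpha>0$ such that $\Delta^+(\eps)\le C\eps^\alpha$ for $0<\eps\le\frac12$. The same is true of $\Delta^-$, with the inequality in \textup{(c)} reversed.
\end{theorem}

In particular, a Lipschitz family in $\cD(1,A)$ is pointwise H\"older at every parameter with no finite orbit, whether or not there is an invariant measure. If $0<c_0\le\partial_E g_{E,\omega}\le C_0$, then $\rho(E+\eps)-\rho(E)$ lies between $\Delta^+(c_0\eps)$ and $\Delta^+(C_0\eps)$, computed for $g_E$, so the dichotomy applies to the family itself. The assumption $\tau=1$ is used only when there is an invariant measure but no finite orbit.

\subsection{Optimality}

Let $f$ be a smooth diffeomorphism with exactly two fixed points, both hyperbolic. The system that applies $f$ and $f^{-1}$ with equal probabilities is the example from \cite{DGK}. It satisfies (a)--(c), so the exponent $2$ cannot be increased in Theorems \ref{t.uniform} and \ref{t.point}. The other two restrictions in Theorem \ref{t.uniform} are also genuine.

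\begin{theorem}\label{t.sharp}
\textup{(i)} For every $0<\tau\le 1$ there are a Lipschitz family of three equiprobable maps in some class $\cD(\tau,A)$, a constant $c>0$, parameters $E_k$ and numbers $\eps_k\to0$ such that
\[
\rho(E_k+\eps_k)-\rho(E_k)\ge c\,(\log 1/\eps_k)^{-3/(2-\tau)}.
\]

\textup{(ii)} Let $\eta(\eps)\to0$ as $\eps\to0$. There are a Lipschitz family over a countable probability space, with each partial derivative in $(E,x)$ bounded uniformly in $\omega$, parameters $E_k$ and numbers $\eps_k\to0$ such that
\[
\rho(E_k+\eps_k)-\rho(E_k)\ge \eta(\eps_k)\,(\log 1/\eps_k)^{-1}.
\]
\end{theorem}

\begin{remark}
The critical exponent for finitely many $C^{1+\tau}$ maps is therefore $\min(2,\frac3{2-\tau})$. It is attained for $\tau>1/2$; we do not know whether it is attained for $\tau\le1/2$.
\end{remark}

\begin{remark}
The H\"older estimate in \cite{DGK} requires only $C^1$ maps and a moment condition. We assume uniform bounds, and do not treat unbounded distributions. Some smoothness beyond $C^1$ is necessary, even for one map. Indeed, let $f(x)=x+|x|/\log\log(1/|x|)$ near $0$ and $f(x)>x$ for $x\notin\Z$, and put $N=\log 1/\eps$. For $\eps\le|x|\le c$ the map $f+\eps$ advances $x$ by at least $|x|/\log N$. Hence a full turn takes $O(N\log N)$ steps, and $\Delta(\eps)\gtrsim (N\log N)^{-1}$.
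\end{remark}

\section{The increment formula and comparison of orbits}\label{s.tools}

From now on $g$ takes values in $\cD(\tau,A)$, $\hg$ is an $\eps$-perturbation with compositions $\hG_n$, and $N=\log 1/\eps$. For $\eps\le1$ we have $|\hG_n-G_n|\le n$, so $\Delta(\eps)\le 1$ and only small $\eps$ matter. The positive constants $C,c$ may change from line to line.

We will use two standard facts. First, for an interval $I$, the oscillation of $\log G_l'$ on $I$ is at most $A\sum_{k<l}|G_kI|^\tau$, and so
\begin{equation}\label{e.dist}
\log G_l'(x)\le\log\frac{|G_lI|}{|I|}+A\sum_{k<l}|G_kI|^\tau,\qquad x\in I.
\end{equation}
Second, we may pass to the inverse maps. The system $\hg^{-1}$ is an $e^A\eps$-perturbation of $g^{-1}$, and $\rho(\hg^{-1})=-\rho(\hg)$, since its $n$-fold composition has the law of $\hG_n^{-1}$.

\subsection{A pointwise form of the formula}

For a probability measure $\nu$ on $\Sc$ with periodic lift $\tilde\nu$, put $\Phi_\nu(x,y)=\tilde\nu([x,y))$ if $x\le y$, and $\Phi_\nu(x,y)=-\Phi_\nu(y,x)$ otherwise. We call $\nu$ \emph{backward stationary} for $g$ if $\nu(B)=\E\,\nu(g_\omega B)$ for all Borel sets $B$. Such measures always exist.

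\begin{prop}\label{p.formula}
Let $\nu,\hat\nu$ be backward stationary for $g,\hg$, and let $w$ be the bounded periodic function $\Phi_\nu(0,\cdot)-\Phi_{\hat\nu}(0,\cdot)$. For all $x$ and $n\ge 1$,
\begin{equation}\label{e.formula}
\E\,\Phi_\nu(G_nx,\hG_nx)=n\,(\rho(\hg)-\rho(g))+\E\, w(\hG_nx)-w(x).
\end{equation}
Consequently,
\begin{equation}\label{e.sup}
|\rho(\hg)-\rho(g)|\le\frac1n\sup_x\E\,|\Phi_\nu(G_nx,\hG_nx)|.
\end{equation}
\end{prop}

\begin{proof}
Let $u=\Phi_\nu(0,\cdot)$. Stationarity says that $\E u(g_\omega x)-u(x)$ does not depend on $x$. Since $|u(x)-x|\le1$, this constant is $\rho(g)$. Hence $\E u(G_nx)=u(x)+n\rho(g)$. Likewise $\E\hat u(\hG_nx)=\hat u(x)+n\rho(\hg)$ for $\hat u=u-w$. Subtracting gives \eqref{e.formula}. To get \eqref{e.sup}, let $w(x)$ approach $\inf w$, and then $\sup w$.
\end{proof}

\begin{remark}
Integrating \eqref{e.formula} with $n=1$ against a stationary measure of $\hg$ gives \cite[Theorem 2.4]{DGK}. The function $u$ is a harmonic coordinate, as in \cite{DKNP}.

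The same computation refines \cite[Theorem 2.3]{DGK}. Let $F_i(x,y)=(Tx,f_{i,x}y)$, $i=1,2$, be skew products over an invertible ergodic base, with invariant families of measures $\nu_{i,x}$. Put $u_i(x,y)=\Phi_{\nu_{i,x}}(0,y)$. By invariance $r_i=u_i\circ F_i-u_i$ depends only on $x$, and by the ergodic theorem its mean is the rotation number of $F_i$. With $w=u_2-u_1$ we get
\[
\Phi_{\nu_{2,Tx}}(f_{1,x}y,f_{2,x}y)=r_2(x)-r_1(x)+w(x,y)-w(F_1(x,y))
\]
for almost every $x$ and all $y$. Integration gives the formula of \cite{DGK}.
\end{remark}

\subsection{Comparison of orbits}

Given $\omega_1,\dots,\omega_n$, a \emph{$\delta$-pseudo-orbit} is a sequence $x_0,\dots,x_n\in\R$ with $|x_i-g_{\omega_i}(x_{i-1})|\le\delta$. Its \emph{expansion} is
\[
\max_{0\le k\le l\le n}\ \sum_{i=k+1}^l\log g_{\omega_i}'(x_{i-1})\ \ge 0 .
\]
We write $U_n(x)$ for the expansion of the true orbit of $x$.

\begin{lemma}\label{l.stable}
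Let $(x_k),(y_k)$ be $\delta$-pseudo-orbits with $|x_0-y_0|\le\delta$, and let the expansion of $(x_k)$ be at most $U$. Put $d=9n\delta e^U$. If $nAd^\tau\le1$, then $|x_k-y_k|\le d$ for all $k\le n$.
\end{lemma}

\begin{proof}
If the bound holds before time $k$, then for $i\le k$
\[
|x_i-y_i|\le g'_{\omega_i}(x_{i-1})\,e^{Ad^\tau}|x_{i-1}-y_{i-1}|+2\delta .
\]
Iterating gives $|x_k-y_k|\le(2k+1)\delta e^{U+1}\le d$.
\end{proof}

\begin{lemma}\label{l.renew}
Let $\eps\le1$. Suppose that with probability at least $1/2$ there is a point $x$, possibly random, with $|\hG_kx-G_kx|\le1$ for all $k\le n$. Then $|\rho(\hg)-\rho(g)|\le6/n$.
\end{lemma}

\begin{proof}
On this event, monotonicity and periodicity give $\|\hG_k-G_k\|_\infty\le2$ for $k\le n$. Let $T$ be the minimum of $n$ and the first time this inequality fails. Then $\E T\ge n/2$ and $\|\hG_T-G_T\|_\infty\le3$. Applying this stopping rule repeatedly cuts $(\omega_i)$ into i.i.d.\ blocks. The maps commute with integer translations, so after $r$ blocks the two compositions differ by at most $3r$. The law of large numbers finishes the proof.
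\end{proof}

Combining the two lemmas, with $n$ a small power of $1/\eps$, we obtain:

\begin{coro}\label{c.holder}
Suppose that for all large $n$, with probability at least $1/2$, there is $x$ with $U_n(x)\le C\log n$. Then $\Delta(\eps)=O(\eps^\alpha)$ for some $\alpha>0$.
\end{coro}

\section{Systems with an approximate finite orbit}\label{s.cycles}

A non-empty finite set $X\subset\Sc$ is \emph{$\delta$-almost invariant} if, for every $\omega$, each point of $g_\omega^{-1}X$ is within distance $\delta$ of $X$. A \emph{$\delta$-cycle of length $q$} is a sequence $(a_j)_{j\in\Z}$ with
\[
a_{j+q}=a_j+1,\qquad \gamma_j:=a_{j+1}-a_j\ge4e^A\delta,
\]
together with a function $s:\Omega\to\Z$ whose values generate $\Z/q\Z$, such that
\[
|g_\omega^{\pm1}(a_j)-a_{j\pm s(\omega)}|\le\delta\quad\text{for all }j,\omega .
\]
If $j_k=j_0+s(\omega_1)+\dots+s(\omega_k)$, then $(a_{j_k})$ is a $\delta$-pseudo-orbit.

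\begin{lemma}\label{l.cycle}
Let $X$ be $\delta$-almost invariant, $\#X\le Q$, and $(5e^{2A})^Q\delta\le1$. Then the lift of some subset of $X$ is a $\delta'$-cycle, where $\delta\le\delta'\le(5e^{2A})^Q\delta$.
\end{lemma}

\begin{proof}
If two points of $X$ are closer than $4e^{2A}\delta$, delete one of them. The remaining set is $5e^{2A}\delta$-almost invariant. After fewer than $Q$ such steps we reach a $\delta_1$-almost invariant set whose lift $(a_j)$, of period $q_1$, has all gaps at least $4e^{2A}\delta_1$.

For each $\omega$ and $j$ there is a unique $\pi(j)$ with $|g_\omega^{-1}a_j-a_{\pi(j)}|\le\delta_1$. Consecutive points $g_\omega^{-1}a_j$ are more than $2\delta_1$ apart, so $\pi$ is strictly increasing. As $\pi(j+q_1)=\pi(j)+q_1$, it is a translation $j\mapsto j-s(\omega)$. Put $\delta'=e^A\delta_1$, keep only the indices in the subgroup of $\Z$ generated by $q_1$ and the values of $s$, and renumber.
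\end{proof}

In the rest of this section we assume that every residue modulo $q$ taken by $s$ has probability at least $p$. Constants depend only on $\tau,A,p$.

\begin{lemma}\label{l.poisson}
Let $f:\Z/q\Z\to\R$ have mean $\bar f$, and put $\|f\|=\sum_j|f(j)|$. The equation $\psi(j)-\E\psi(j+s)=f(j)-\bar f$ has a solution on $\Z/q\Z$, and
\[
\osc\psi\le\frac{2q\|f\|}{p},\qquad
\mathcal E:=\sum_j\E\,(\psi(j+s)-\psi(j))^2\le\frac{4q\|f\|^2}{p}.
\]
\end{lemma}

\begin{proof}
A solution exists because the walk is irreducible and preserves the uniform measure. Expanding the square gives $\mathcal E=2\sum_j(\psi(j)-\bar\psi)f(j)\le2\|f\|\osc\psi$. The Cauchy--Schwarz inequality along a simple path from a minimum to a maximum of $\psi$ gives $(\osc\psi)^2\le q\mathcal E/p$. Both bounds follow.
\end{proof}

\begin{prop}\label{p.cycle}
There are $c,C>0$ such that if $g$ has an $e^{-t}$-cycle of length $q$ with $q^{2-\tau}\le ct$, then
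\[
\Delta(e^{-t-A})\le C\,q^{1-2\tau}\,t^{-2}.
\]
\end{prop}

\begin{proof}
Put $\delta=e^{-t}$. We will take $c$ small, so $t\ge1/c$ is large. Let
\[
\lambda=\frac1q\sum_{j=0}^{q-1}\E\log g_\omega'(a_j).
\]
The inverse system has the same cycle, and the corresponding average is within $A\delta^\tau$ of $-\lambda$. Passing to the inverse maps if needed, it suffices to treat $\delta$-perturbations $\hg$ under the assumption $\lambda\le A\delta^\tau$.

\emph{Decomposition of the derivative.} We have $\gamma_{j+s}\ge e^{-A}\gamma_j-2\delta\ge e^{-A}\gamma_j/2$. The walk is irreducible and the gaps in a period add up to $1$. Hence $\gamma_j\ge e^{-Cq}\ge e^{-t/4}$ for all $j$. By the mean value theorem,
\[
b(\omega,j):=\log g_\omega'(a_j)-\log\gamma_{j+s}+\log\gamma_j
\]
satisfies $|b(\omega,j)|\le A\gamma_j^\tau+C\delta/\gamma_j\le C\gamma_j^\tau$. So $f(j)=\E b(\omega,j)$ has mean $\lambda$, and $\|f\|\le Cq^{1-\tau}$ by concavity. Take $\psi$ from Lemma \ref{l.poisson}, and set $\phi(j)=\psi(j)-\log\gamma_j$ and $\xi(\omega,j)=b(\omega,j)-\lambda+\psi(j+s)-\psi(j)$. We obtain a martingale--coboundary decomposition
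\begin{equation}\label{e.decomp}
\log g_\omega'(a_j)=\lambda+\xi(\omega,j)+\phi(j)-\phi(j+s),\qquad \E\,\xi(\omega,j)=0 .
\end{equation}
By the lemma, $\osc\phi\le Cq^{2-\tau}$, and $v(j)=\E\,\xi(\omega,j)^2$ satisfies $\|v\|\le Cq^{3-2\tau}$.

\emph{Expansion along the cycle.} For any $j_0$, the sums $M_k=\sum_{i\le k}\xi(\omega_i,j_{i-1})$ form a martingale. Applying Lemma \ref{l.poisson} to $v$ and telescoping, we get for $n\ge q^2$
\[
\E M_n^2=\sum_{k<n}\E v(j_k)\le n\bar v+\frac{2q\|v\|}p\le Cnq^{2-2\tau}.
\]
By Doob's inequality and \eqref{e.decomp}, with probability at least $1/2$ the expansion of $(a_{j_k})_{k\le n}$ is at most $nA\delta^\tau+C\sqrt n\,q^{1-\tau}$. Take $n=\lfloor c_1t^2q^{2\tau-2}\rfloor$, with $c_1$ so small that this is at most $t/4$. The condition $n\ge q^2$ holds if $c^2\le c_1$. By Lemma \ref{l.stable}, with probability at least $1/2$,
\begin{equation}\label{e.shadow}
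|\hG_k(a_{j_0})-a_{j_k}|\le e^{-t/2}\qquad\text{for all }k\le n .
\end{equation}

\emph{Counting gaps.} Let $T$ be the minimum of $n$ and the first time the inequality in \eqref{e.shadow} fails. Then
\[
\hG_T(a_{j_0})\le a_{j_T}+e^{A-t/2}+2\delta\le a_{j_T+1}.
\]
Restart from the index $j_T+1$, and repeat. If $T_r$ is the total duration of $r$ rounds, monotonicity gives
\[
\hG_{T_r}(a_{j_0})\le a_{j_0+s(\omega_1)+\dots+s(\omega_{T_r})+r}.
\]
Given the past, each round lasts $n$ steps with probability at least $1/2$. Thus $\liminf T_r/r\ge n/2$ almost surely. As $a_j=j/q+O(1)$, we get $\rho(\hg)\le\E s/q+2/(nq)$. Symmetrically, $\rho(\hg)\ge\E s/q-2/(nq)$. These bounds apply also to $\hg=g$, so
\[
|\rho(\hg)-\rho(g)|\le\frac4{nq}\le Cq^{1-2\tau}t^{-2}.\qedhere
\]
\end{proof}

\section{The uniform estimate: proof of Theorem \ref{t.uniform}}\label{s.uniform}

In this section $\Omega$ is finite, with probabilities at least $p$. The Lipschitz bound controls an arc of length $\eps$ for only about $N$ steps. We go beyond this time by alternating two estimates. If there is no small almost invariant set, the images of an arc that stays short must spread over the circle, and this keeps their average length small forever. In turn, small average length gives small distortion, and then arcs stay short for a longer time.

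\subsection{Spreading of short arcs}

The next proof adapts the method of Lov\'asz and Simonovits \cite{LS} for random walks on graphs. In place of the total mass of the $j$ heaviest vertices, we use the variation of a function over $j$ disjoint arcs. This quantity is invariant under orientation-preserving homeomorphisms.

\begin{lemma}\label{l.spread}
Let $Q\ge2$ be an integer and $0<\delta<1$. Suppose that there is no $\delta$-almost invariant set with fewer than $Q$ points. Let $I$ be an arc such that
\[
\E\min(1,|G_kI|/\delta)\le\zeta\qquad\text{for }0\le k\le Q^2 .
\]
Put $b=2/(pQ)+2Q^2\zeta$. Then $\nu(I)\le b$ for every backward stationary measure $\nu$, and $\sum_{k<n}\E|G_kI|\le4nb$ for every $n$.
\end{lemma}

\begin{proof}
Let $G_k^\circ$ be the compositions for the lazy system, which applies the identity with probability $1/2$ and $g_\omega$ otherwise. Put $m=Q^2$ and $f_k(y)=\Prob(y\in G_k^\circ I)$, so that
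\[
f_{k+1}=\tfrac12f_k+\tfrac12\E\,f_k\circ g_\omega^{-1}.
\]
The hypothesis on $I$ passes to $G_k^\circ$. Therefore, for $k\le m$, the average of $f_k$ over any arc of length $\delta$ is at most $\zeta$. In particular, every open arc of length $\delta$ contains a point where $f_k\le\zeta$.

A $j$-configuration $\mathcal C$ consists of points $x_1<y_1<\dots<x_j<y_j<x_1+1$, regarded on the circle. Put
\[
\Sigma_k(\mathcal C)=\sum_{i=1}^j(f_k(x_i)-f_k(y_i)),\qquad V_k(j)=\sup_{\mathcal C}\Sigma_k(\mathcal C),\qquad V_k(0)=0 .
\]
Since $f_k$ is an average of indicator functions of arcs, $V_k(j)\le1$. We claim that for $1\le j<Q$ and $k<m$,
\begin{equation}\label{e.heat}
V_{k+1}(j)\le(1-p)V_k(j)+\frac p2\bigl(V_k(j-1)+V_k(j+1)\bigr)+\zeta .
\end{equation}

Fix a $j$-configuration $\mathcal C$. The set $X=\{x_1,\dots,x_j\}$ is not $\delta$-almost invariant, so some $z=g_{\omega_0}^{-1}(x_i)$ is at distance more than $\delta$ from $X$. Removing the $i$-th pair from $g_{\omega_0}^{-1}\mathcal C$ and using $f_k\ge0$, we get
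\[
\Sigma_k(g_{\omega_0}^{-1}\mathcal C)\le V_k(j-1)+f_k(z).
\]
The point $z$ lies between cyclically consecutive points $x_l,x_{l+1}$. In $\mathcal C$, replace $y_l$ by three points $y'<z<y''$, where $y'\in(x_l,z)$ and $y''\in(z,x_{l+1})$ satisfy $f_k(y'),f_k(y'')\le\zeta$. The result is a $(j+1)$-configuration, so
\[
\Sigma_k(\mathcal C)\le V_k(j+1)-f_k(z)+2\zeta .
\]
In the average $\Sigma_{k+1}(\mathcal C)=\frac12\Sigma_k(\mathcal C)+\frac12\E\Sigma_k(g_\omega^{-1}\mathcal C)$, both $\mathcal C$ and $g_{\omega_0}^{-1}\mathcal C$ have weight at least $p/2$. Use the last two inequalities with weight $p/2$ each, and bound the rest by $(1-p)V_k(j)$. The terms $f_k(z)$ cancel, which proves \eqref{e.heat}.

Let $Z_k$ be the walk on $\{0,\dots,Q\}$, absorbed at both ends, that moves by $+1$ and by $-1$ with probability $p/2$ each. By induction, \eqref{e.heat} gives $V_k(j)\le\Prob(Z_k\ne0\mid Z_0=j)+k\zeta$. Started at $1$, the walk is absorbed at $Q$ with probability $1/Q$, and its mean absorption time is $(Q-1)/p$. Hence
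\[
\sup f_m\le V_m(1)+\zeta\le\frac1Q+\frac Q{pm}+(m+1)\zeta\le b .
\]
It follows that $\nu(I)=\E\,\nu(G_m^\circ I)=\int f_m\,d\nu\le b$.

Moreover, $\E|G_k^\circ I|=\int f_k\,dy\le b$ for all $k$. For $k\ge m$ this holds because $\sup f_k$ does not increase, and for $k<m$ because $\int f_k\,dy\le\zeta$. With probability $1/2$, at least $n$ of the first $2n-1$ lazy steps are steps of the original system, and this event is independent of the maps used. So $\frac12\sum_{k<n}\E|G_kI|\le\sum_{k<2n}\E|G_k^\circ I|\le2nb$.
\end{proof}

\subsection{Extending the time of control}

\begin{prop}\label{p.nocycle}
Let $\frac12\le\kappa<\frac1{2-\tau}$. There are $K_0\ge 2$, $C$ and $t_0$, depending only on $\tau,A,p,\kappa$, with the following property. If $t\ge t_0$ and there is no $e^{-t}$-almost invariant set with at most $t^\kappa$ points, then
\[
\Delta(e^{-K_0t})\le Ct^{-3\kappa}.
\]
\end{prop}

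\begin{proof}
Note that $\kappa<1$. For $1\le\sigma\le2\kappa$ consider the following two statements. Each means that there are $K,C,t_0$, depending only on $\tau,A,p,\kappa,\sigma$, for which it holds whenever $g$ and $t\ge t_0$ satisfy the hypothesis of the proposition.
\begin{itemize}
\item[(D$_\sigma$)] $\Prob(U_n(x)>Kt)\le t^{-3}$ for all $x$ and all $n\le t^\sigma$.
\item[(M$_\sigma$)] If $|I|\le e^{-Kt}$, then $\nu(I)\le Ct^{-\sigma/2}$ for every backward stationary $\nu$, and $\sum_{k<n}\E|G_kI|\le Cnt^{-\sigma/2}$ for all $n$.
\end{itemize}
Statement (D$_1$) holds, since $U_n\le An$.

\emph{Step 1: \textup{(D$_\sigma$)} implies \textup{(M$_\sigma$)}.} Let $Q=\lfloor t^{\sigma/2}\rfloor$ and $|I|\le e^{-(K+2)t}$. Apply Lemma \ref{l.stable} to the orbits of the endpoints of $I$. With probability at least $1-t^{-3}$, we have $|G_kI|\le9t^2e^{-2t}$ for all $k\le Q^2$. So Lemma \ref{l.spread} applies with $\delta=e^{-t}$ and $\zeta=2t^{-3}$, and gives $b\le Ct^{-\sigma/2}$.

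\emph{Step 2: \textup{(M$_\sigma$)} implies \textup{(D$_{\sigma'}$)} if $\sigma'\le2\kappa$ and $\eta:=1+\tau\sigma/2-\sigma'>0$.} Let $I=[x,x+e^{-Kt}]$ and $n\le t^{\sigma'}$. By Jensen's inequality,
\[
\E\sum_{k<n}|G_kI|^\tau\le n\,(Ct^{-\sigma/2})^\tau\le Ct^{1-\eta}.
\]
As $|G_lI|\le1$, the estimate \eqref{e.dist} and Markov's inequality give, for every $x$,
\[
\Prob\Bigl(\max_{l\le n}\log G_l'(x)>(K+1)t\Bigr)\le Ct^{-\eta}.
\]
This level is overshot by at most $A\le t$. By the strong Markov property, the level $j(K+2)t$ is exceeded with probability at most $(Ct^{-\eta})^j$. Fix an integer $j>6/\eta$ and sum over the at most $t^2$ initial times in the definition of $U_n$. This proves (D$_{\sigma'}$).

The iterates of $1$ under $\sigma\mapsto1+\tau\sigma/2$ increase to $2/(2-\tau)>2\kappa$. So finitely many applications of Steps 1 and 2 give (D$_{2\kappa}$) and (M$_{2\kappa}$), with a common constant $K\ge1$.

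Put $n=\lfloor t^{2\kappa}\rfloor$, $K_0=2K+1$ and $\eps=e^{-K_0t}$. By Lemma \ref{l.stable}, for every $x$ we have $|\hG_nx-G_nx|\le9n\eps e^{Kt}\le e^{-Kt}$ with probability at least $1-t^{-3}$. On the complementary event we use $|\hG_nx-G_nx|\le n$. Now \eqref{e.sup} gives
\[
\Delta(\eps)\le\frac{Ct^{-\kappa}+nt^{-3}}n\le Ct^{-3\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.uniform}]
Let $\kappa=\max(1/2,\beta/3)$, so that $\kappa(2-\tau)<1$. Write $\eps=e^{-K_0t}$, with $t$ large. If there is no $e^{-t}$-almost invariant set with at most $t^\kappa$ points, Proposition \ref{p.nocycle} gives $\Delta(\eps)\le Ct^{-3\kappa}\le Ct^{-\beta}$.

Otherwise, Lemma \ref{l.cycle} gives an $e^{-t'}$-cycle of length $q\le t^\kappa$, with $t/2\le t'\le t$. Here $q^{2-\tau}=o(t)$ and $\eps\le e^{-t'-A}$, so Proposition \ref{p.cycle} gives $\Delta(\eps)\le Cq^{1-2\tau}t^{-2}$. If $\tau\ge1/2$, this is at most $Ct^{-2}$. If $\tau<1/2$, it is at most $Ct^{\kappa(1-2\tau)-2}\le Ct^{-3\kappa}$. In both cases $\Delta(\eps)\le Ct^{-\beta}$.
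\end{proof}

\section{The pointwise estimate: proof of Theorem \ref{t.point}}\label{s.point}

From here on constants may depend on $g$. We need the following result, stated for the circle.

\begin{theorem}[{\cite[Theorem 2.3]{GKM}}]\label{t.GKM}
Let $f$ be a random $C^1$ diffeomorphism of $\Sc$ with $\E\max(\|f'\|_\infty,\|(f^{-1})'\|_\infty)^\gamma<\infty$ for some $\gamma>0$. Suppose that no probability measure is almost surely $f$-invariant. Then there are $C,\alpha>0$ such that $\nu(I)\le C|I|^\alpha$ for every stationary measure $\nu$ and every arc $I$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.point}]
If there is no invariant measure, Theorem \ref{t.GKM} for $g_\omega^{-1}$ and \eqref{e.sup} with $n=1$ give $\Delta(\eps)\le C\eps^\alpha$; this is the argument of \cite{DGK}. If there is a finite orbit, it is a $\delta$-cycle for all small $\delta$, and Proposition \ref{p.cycle} applies with some $p>0$. The atoms of largest mass of an invariant measure form a finite invariant set. So it remains to treat a non-atomic invariant measure $\nu$.

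Let $n=\lfloor N/(100A)\rfloor$, with $\eps$ small. Then $|\hG_n-G_n|\le ne^{An}\eps\le\eps^{1/2}$. If every arc of length $\eps^{1/2}$ has measure at most $1/n$, then \eqref{e.sup} gives $\Delta(\eps)\le n^{-2}$, and we are done.

Otherwise take an arc $I$ with $|I|=\eps^{1/2}$ and $\nu(I)>1/n$, and a point $x\in I\cap\supp\nu$. Start with the collection $\{I\}$. As long as there are a member $W(I)$ and an $\omega$ such that $g_\omega^{-1}W(I)$ is disjoint from all members, add this arc to the collection. All these arcs have measure $\nu(I)$, so the process stops with fewer than $n$ of them. The points $W(x)$ then form a $2e^{An}\eps^{1/2}$-almost invariant set. By Lemma \ref{l.cycle}, there is a $\delta$-cycle $(a_j)$ in $\supp\nu$, of length $q\le n$, with $\eps\le\delta\le\eps^{1/3}$.

We claim that along every path $j_0,\dots,j_l$ with $l\le q$ and $j_l\equiv j_0\pmod q$,
\begin{equation}\label{e.loop}
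\sum_{i=1}^l\log g_{\omega_i}'(a_{j_{i-1}})\le\eps^{\tau/10}.
\end{equation}
Put $a=a_{j_0}$ and $H=G_l-(j_l-j_0)/q$. The orbit of $a$ stays within $ne^{An}\delta\le\eps^{1/4}$ of $(a_{j_i})$. Hence $|H(a)-a|\le\eps^{1/4}$, and the sum in \eqref{e.loop} is within $nA\eps^{\tau/4}$ of $\log H'(a)$.

If $H$ has a fixed point, then, as it preserves $\nu$, it fixes $\supp\nu$ pointwise. This set has no isolated points, so $H'(a)=1$. If $H$ has no fixed point, then $H-\id$ has constant sign. In this case, with $r=\eps^{1/8}$, one of the intervals $[a-r,a]$, $[a,a+r]$ has an image of length at most $r+r^2$. By \eqref{e.dist}, $\log H'(a)\le r+nA(e^{An}r)^\tau$. In both cases \eqref{e.loop} follows.

By erasing loops, any path in $\Z/q\Z$ decomposes into closed paths of length at most $q$ and one path of length less than $q$. So the pseudo-orbit $(a_{j_k})_{k\le n^2}$ always has expansion at most $An+n^2\eps^{\tau/10}\le An+1$. By Lemma \ref{l.stable}, both $G_k(a_{j_0})$ and $\hG_k(a_{j_0})$ stay within $\eps^{1/4}$ of it. Lemma \ref{l.renew} gives $\Delta(\eps)\le6n^{-2}$.
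\end{proof}

\section{The dichotomy: proof of Theorem \ref{t.dich}}\label{s.dich}

It suffices to treat $\Delta^+$, since conjugation by $x\mapsto-x$ exchanges $\Delta^+$ and $\Delta^-$.

\subsection{No finite orbit}

Suppose that (a) fails. As in Section \ref{s.point}, either there is no invariant measure and $\Delta(\eps)\le C\eps^\alpha$, or there is a non-atomic invariant measure. In the second case the H\"older estimate follows from Corollary \ref{c.holder} and the next statement, which involves no randomness.

\begin{prop}\label{p.poly}
Let $g_1,\dots,g_n\in\cD(1,A)$, $n\ge4$, preserve a common non-atomic probability measure. Then the orbit of some point under this sequence of maps has expansion at most $C\log n$, where $C$ depends only on $A$.
\end{prop}

We first consider one map. The quadratic bound in the following proof goes back to Polterovich and Sodin \cite{PS}; it was applied to return maps on the circle by Watanabe \cite{Wa}.

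\begin{lemma}\label{l.poly}
If $f\in\cD(1,A)$ has no periodic points of period at most $k$, then $(f^k)'\le(k+1)^C$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Let $p_j/q_j$ be the convergents of the translation number $\theta$ of $f$. By the hypothesis there is $J$ with $q_J\le k<q_{J+1}$. Write $k=\sum_{j\le J}b_jq_j$ with $0\le b_jq_j<q_{j+1}$. Since $q_J\ge2^{(J-1)/2}$, we have $\prod(b_j+1)\le2^{J+1}k\le4k^3$. So it suffices to prove, for $j\le J$, $q=q_j$ and $F=f^q-p_j$, that
\begin{equation}\label{e.quad}
(F^b)'\le Cb^2\qquad\text{if } b\ge 1,\ bq<q_{j+1}.
\end{equation}

The map $F$ has no fixed points. Let $I$ be the interval between $x$ and $F(x)$, and $\eta=|q\theta-p_j|$. If $f^iI$ and $f^{i'}I$ meet on the circle, comparison of translation numbers shows that $i\theta$ and $i'\theta$ are within $\eta$ of each other modulo $1$. On the other hand, the points $i\theta$, $0\le i<q_{j+1}$, are $\eta$-separated. So no point is covered more than three times, and for every $x$
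\begin{equation}\label{e.three}
\sum_{i<q_{j+1}}|f^iI|\le3 .
\end{equation}

Let $\psi=\sum_{i<q}f^i$ and $H=\psi F\psi^{-1}$. The function $v=|H-\id|$ satisfies $v(\psi x)=\sum_{i<q}|f^iI|\in(0,3]$. For $i\le q$, the values of $\log(f^i)'$ at $x$ and $y$ differ by at most $A|\psi x-\psi y|$, and hence so do those of $\log\psi'$. Therefore
\[
|\log H'(z)-\log H'(z')|\le A\bigl(|Hz-Hz'|+2|z-z'|\bigr).
\]
Every interval of length $6$ has an $H$-image of length between $3$ and $9$. It follows that $|\log H'|\le C$, and then that $v'$ is $C$-Lipschitz. A positive function on $\R$ with $C$-Lipschitz derivative satisfies $v'^2\le2Cv$. Thus $|\sqrt{v(Hz)}-\sqrt{v(z)}|\le Cv(z)$. Together with $v(Hz)\ge v(z)\min H'$, this gives $|v(Hz)^{-1/2}-v(z)^{-1/2}|\le C$. Summing over $b$ steps and using $v\le3$, we get $v(H^bz)\le Cb^2v(z)$.

For $z=\psi x$ this implies that $|f^iF^bI|\le Cb^2|f^iI|$ for some $i<q$. By \eqref{e.three}, the oscillation of $\log(f^i)'$ on $I\cup FI\cup\dots\cup F^bI$ is at most $6A$, and that of $\log(F^b)'$ on $I$ is at most $3A$. This proves \eqref{e.quad}.
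\end{proof}

\begin{proof}[Proof of Proposition \ref{p.poly}]
Let $\nu$ be the invariant measure. The map $h=\Phi_\nu(0,\cdot)$ is continuous, and $h\circ g_i=h+\theta_i$, where $\theta_i$ is the translation number of $g_i$. For an arc $S$ put $m(S)=|h^{-1}S|$. Apply Lemma \ref{l.poly} to $g_i^{\pm1}$, reducing $|k|$ modulo the denominator of $\theta_i$ if $\theta_i$ is rational. This gives
\begin{equation}\label{e.shift}
m(S+k\theta_i)\le(|k|+1)^Cm(S),\qquad k\in\Z .
\end{equation}
We claim that for every closed arc $S$ of length $3/n$, and every $\Theta=\theta_{k+1}+\dots+\theta_l$,
\begin{equation}\label{e.claim}
m(S+\Theta)\le n^Cm(S).
\end{equation}

By Dirichlet's theorem there are integers $p_i$ and $1\le r_i\le n$ such that $\eta:=\max_i|r_i\theta_i-p_i|\le1/n$. Let the maximum be attained at $i_0$. Let $\Lambda_i\subset\R/\Z$ be the group generated by $p_1/r_1,\dots,p_i/r_i$. Let $u$ be the first index with $\#\Lambda_u\ge n$, or $u=n$ if there is none. Then $\#\Lambda_u\le n^2$.

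Each element of $\Lambda_u$ has the form $\sum_{i\le u}k_ip_i/r_i$ with $0\le k_i<[\Lambda_i:\Lambda_{i-1}]$, and here $\sum k_i\le\prod(k_i+1)\le n^2$. Call a point \emph{admissible} if it equals
\[
\sum_{i\le u}k_i\theta_i+j\,r_{i_0}\theta_{i_0}\pmod1
\]
with such $k_i$ and with $|j|\le2n^2$. By \eqref{e.shift}, translation by an admissible point multiplies $m(S)$ by at most $n^C$. Varying $j$, we see that every point within $n\eta$ of $\Lambda_u$ lies in an arc of length $\eta$ with admissible endpoints.

If $u=n$, then $\Theta$ is within $n\eta$ of $\Lambda_u$. If $u<n$, then $\Theta$ lies between two points of $\Lambda_u$ at distance at most $1/n$. In both cases $\Theta$ lies in an arc of length at most $3/n$ with admissible endpoints $\Theta_\pm$. Then $S+\Theta\subset(S+\Theta_-)\cup(S+\Theta_+)$, which proves \eqref{e.claim}.

Averaging over the position of $S$, we can choose it so that $\sum_{k<n}m(S+\theta_1+\dots+\theta_k)\le3$. The terms of this sum are the lengths of the successive images of the non-degenerate arc $h^{-1}S$. By \eqref{e.dist} and \eqref{e.claim}, the orbit of any point of this arc has expansion at most $3A+C\log n$.
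\end{proof}

\subsection{Finite orbits: the H\"older cases}

Suppose that (b) fails for a finite orbit $O$, and let $a\in O$. By Lemma \ref{l.poisson}, a decomposition of the form \eqref{e.decomp} holds on $O$, with $\lambda=\lambda(O)$ and $\xi$ bounded. If $\lambda<0$, Azuma's inequality for the martingale $M_k$ gives
\[
\Prob\bigl(M_l-M_k\ge|\lambda|(l-k)+u\bigr)\le e^{-cu},\qquad u>0 .
\]
Summing over $k<l\le n$, we get $U_n(a)\le C\log n$ with probability at least $1/2$. If $\lambda>0$, the same holds for the inverse system. If $h'=1$ at every fixed point in $O$ of every $h\in\Gamma$, erasing loops gives $U_n(a)\le A\,\#O$. In all cases Corollary \ref{c.holder} gives the H\"older estimate.

From now on assume (a) and (b). Then $\cK$ is finite. Indeed, if an orientation-preserving circle homeomorphism has a fixed point, all its periodic points are fixed. So all points of $\cK$ have the same stabilizer in the group generated by $\Gamma$. This subgroup has finite index, so its set of common fixed points is exactly $\cK$, and $\cK$ is closed. By (b) and conjugation, each point of $\cK$ is a hyperbolic fixed point of an element of this subgroup, hence is isolated in $\cK$.

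Suppose that (c) fails for some $I$ and $x\in I$. For each component $I'$ in the orbit of $I$, let $b(I')$ be the supremum in $I'$ of $I'\cap(\Gamma x\cup\{x\})$. Then $h(b(I'))\le b(hI')$ for $h\in\Gamma$, and $b(I)=x$. Since $I'$ can be mapped back to $I$, the point $b(I')$ is interior to $I'$. Equality cannot always hold, as $x\notin\cK$. So for some $I'$ and $\eta>0$ the event
\[
g_\omega(b(I'))\le b(g_\omega I')-\eta
\]
has positive probability. We take $\eta$ smaller than the distance from each $b(I')$ to $\cK$. Say that there is a \emph{drop} at time $k$ if this inequality holds with $I'=G_{k-1}I$ and $\omega=\omega_k$.

Any $\#\cK$ consecutive steps contain a drop with conditional probability at least $c$. So with probability at least $1/2$, every $C\log n$ consecutive steps among the first $n$ contain one. Lift $I$ to $\R$, let $b_k\in G_kI$ be the lift of $b(G_kI)$, and put $d_k=\max(0,\hG_kx-b_k)$ for $\hg=g+\eps$. Then $d_0=0$ and $d_k\le e^Ad_{k-1}+\eps$. At a drop $d_k=0$, provided that $e^Ad_{k-1}+\eps\le\eta$.

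If $\eps\le n^{-C'}$ with $C'$ large, it follows that on this event $d_k\le\eta$ for all $k\le n$. Then $\hG_kx$ and $G_kx$ both lie in $G_kI$. Lemma \ref{l.renew} gives $\Delta^+(\eps)\le6/n$, and so $\Delta^+(\eps)\le C\eps^\alpha$.

\subsection{Finite orbits: the critical case}

Assume (a), (b) and (c). The upper bound is Theorem \ref{t.point}. For the lower bound we show that a perturbed orbit crosses a component of $\Sc\setminus\cK$ in mean time $O(N^2)$.

By Lemma \ref{l.poisson} there is a function $\phi\ge0$ on $\cK$ such that
\[
\xi(\omega,a)=\log g_\omega'(a)+\phi(g_\omega a)-\phi(a)
\]
has mean zero for each $a\in\cK$. For $y$ in a component $(a,b)$ of $\Sc\setminus\cK$, put
\[
l(y)=e^{\phi(a)}(y-a),\qquad r(y)=e^{\phi(b)}(b-y).
\]
The supremum of $\Gamma y\cap(a,b)$ is $b$, since otherwise it would violate (c). So
\begin{equation}\label{e.reach}
\text{for all $y\notin\cK$ and $\eta>0$ there is $k$ with }\ \Prob(r(G_ky)<\eta)>0 .
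\end{equation}

By (b), each finite orbit contains a point where $\xi$ has positive variance. Hence, for $M=\#\cK$, the sum of $\xi$ over $M$ steps has positive variance from every starting point in $\cK$. A composition of $M$ maps $g_\omega+\eps$ is at least $G_M+\eps$, so it suffices to prove the lower bound for the system $G_M$. Property \eqref{e.reach} persists for this system, because extra steps change $r$ by a bounded factor. Replacing $g$ by $G_M$ and increasing $A$, we may assume that $\E\,\xi(\omega,a)^2>0$ for all $a\in\cK$.

Let $Pf(y)=\E f(g_\omega y)$. We have
\[
\log\frac{l(g_\omega y)}{l(y)}=\xi(\omega,a)+O(l(y)^\tau),\qquad
\log\frac{r(g_\omega y)}{r(y)}=\xi(\omega,b)+O(r(y)^\tau),
\]
and both ratios lie in $[1/D,D]$ for a constant $D$. Put $\chi_\pm(u)=\pm\log u+u^{\tau/2}$. Since $\E e^{\tau\xi/2}\ge1+c$, the term $u^{\tau/2}$ gains at least $cu^{\tau/2}$ in expectation for small $u$, which outweighs the error $O(u^\tau)$. So $f=\chi_+(l)$ satisfies $Pf\ge f$ where $l$ is small, and there it increases by at least $c$ with probability at least $c$. The same holds for $\chi_-(r)$ where $r$ is small. Note that $\chi_-$ decreases on $(0,1]$.

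Fix a small $\eta>0$, independent of $\eps$, and define
\[
L=\max\bigl(0,\,N+\chi_+(\min(l,\eta))\bigr),\qquad R=\chi_-(\min(r,\eta))-\chi_-(\eta).
\]
Both functions are non-negative and non-decreasing on each component. For $f\ge0$, the inequality $Pf(y)\ge f(y)$ implies $P(f^2)(y)-f(y)^2\ge\E(f(g_\omega y)-f(y))^2$. Therefore:
\begin{itemize}
\item $PR\ge R$ and $P(R^2)\ge R^2$ everywhere, and $P(R^2)\ge R^2+c$ on $\{r<\eta\}$;
\item $P(L^2)\ge L^2+c$ on $\{\eps\le l\le\eta/D\}$;
\item $P(L^2)=L^2$ on $\{r<\eta\}$, because $l\ge D\eta$ there;
\item $P(L^2)\ge L^2-CN$ everywhere, because $L\le N+1$ and $L$ has bounded increments.
\end{itemize}
The remaining region $Z=\{l\ge\eta/D,\ r\ge\eta\}$ is compact, and $R=0$ on it. The functions $P^kR$ are continuous and non-decreasing in $k$. By \eqref{e.reach} and compactness, there is $m$ with $P^mR\ge c$ on $Z$. Thus, for a large constant $B$, the function
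\[
W=L^2+R^2+BN\sum_{k<m}P^kR
\]
satisfies $PW\ge W+c$ on $\{l\ge\eps\}$. It is non-decreasing on each component, and $0\le W\le CN^2$ on $\{r\ge\eps\}$.

Let $a<b$ be consecutive points of the lift of $\cK$, and let $y_k$ be the orbit of $a$ under $g+\eps$. Let $T$ be the first time at which $y_k\ge G_kb-2e^A\eps$. For $1\le k\le T$ we have $y_k\in[G_ka+\eps,G_kb-\eps]$. By the monotonicity of $W$, the sequence $W(y_k)-ck$, $k\ge1$, stopped at $T$, is a submartingale. Hence $\E T\le CN^2$.

Now let $\eps'=2e^{2A}\eps$. The orbit $y_k'$ of $a$ under $g+\eps'$ satisfies $y_T'\ge y_T$, so $y_k'\ge G_kb$ for all $k>T$. Take $n=\lceil CN^2\rceil$ with $C$ large. In each block of $n$ steps, with conditional probability at least $1/2$, an orbit of $g+\eps'$ overtakes the unperturbed orbit of one more point of the lift of $\cK$. It is never overtaken by such an orbit. Therefore $\Delta^+(\eps')\ge1/(2n\,\#\cK)\ge cN^{-2}$. This completes the proof of Theorem \ref{t.dich}. \qed

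\section{Examples: proof of Theorem \ref{t.sharp}}\label{s.examples}

Both examples exchange attracting and repelling points about once in the time needed to contract by a factor $\eps$. The use of rare exchanges in (ii) is modelled on Kifer's example of discontinuity of Lyapunov exponents \cite{Ki}.

\begin{lemma}\label{l.cross}
Let $z_{i+1}=z_i+s_i\sin2\pi z_i+\delta_i$, where $|s_i|\le1/10$ and $\delta_i\ge0$. Then $\lfloor2z_i\rfloor$ never decreases. There is an absolute constant $C_1$ such that the following holds for $\sigma>0$ and $0<\delta\le1/2$. Suppose that $(-1)^js_i\ge0$ throughout a stretch of time, and that $(-1)^js_i\ge\sigma$ and $\delta_i\ge\delta$ for at least $C_1\sigma^{-1}\log(1/\delta)$ of its steps. Then $\lfloor2z_i\rfloor$ cannot remain equal to $j$ throughout this stretch.
\end{lemma}

\begin{proof}
The maps $z\mapsto z+s_i\sin2\pi z$ are increasing and fix $\frac12\Z$, which gives the first claim. For the second we may take $j=0$. While $z\in[0,1/2)$, it does not decrease. Each of the specified steps replaces $z\in[0,1/4]$ by at least $(1+4\sigma)z+\delta$. For $z\in[1/4,1/2)$, it replaces $1/2-z$ by at most $(1-4\sigma)(1/2-z)-\delta$.
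\end{proof}

\subsection{Three maps}

For a large integer $q$, consider the equiprobable maps
\[
y\mapsto y+\frac1q,\qquad y\mapsto y-\frac1q,\qquad
y\mapsto y+\frac{\cos2\pi y\,\sin2\pi qy}{100\,q^{1+\tau}} .
\]
Their derivatives are $1+O(q^{-\tau})$ and lie in $[1/2,3/2]$, and their second derivatives are $O(q^{1-\tau})$. So all these maps, and their convex combinations, lie in one class $\cD(\tau,A)$. On $\frac1q\Z$ the system is a symmetric random walk, so its rotation number is $0$.

Add $\eps$ to each map, and write an orbit as $y_i=(W_i+z_i)/q$, where $W_i$ is the signed number of translations applied so far. Then $z_i$ is as in Lemma \ref{l.cross}, with $\delta_i=q\eps\ge\eps$. Here $s_i=q^{-\tau}\cos(2\pi y_i)/100$ when the third map is applied, and $s_i=0$ otherwise.

Consider a block of $2q^2$ steps that starts with $\lfloor2z\rfloor=j$. By Donsker's theorem and the law of large numbers, the following event has conditional probability at least $c>0$, uniformly in large $q$ and in the past. During the second half of the block, $(W_i+j/2)/q$ stays within $1/8$ of $\Z$, and the third map is applied at least $q^2/4$ times.

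On this event $(-1)^j\cos2\pi y_i\ge1/2$ throughout the second half if $j$ is even, as long as $\lfloor2z_i\rfloor=j$. If $j$ is odd, we replace $\Z$ by $\frac12+\Z$ in the event, with the same conclusion. For
\[
\log(1/\eps)=\frac{q^{2-\tau}}{800\,C_1},
\]
Lemma \ref{l.cross} with $\sigma=q^{-\tau}/200$ shows that $\lfloor2z\rfloor$ increases during the block. So the rotation number of the perturbed system is at least $cq^{-3}\ge c(\log1/\eps)^{-3/(2-\tau)}$.

To obtain one family, take $q=2^k$ for all large $k$, with the corresponding $\eps_k$. Place the system at $E_k=2^{-k}$, its perturbation at $E_k+\eps_k$, and the identity maps at $E=0$. Interpolate affinely in between. The maps at $E_k$ and $E_k+\eps_k$ are within $2^{1-k}$ of the identity, so the family is Lipschitz. This proves (i).

\subsection{Countably many maps}

Choose smooth functions $\chi_k:[0,1]\to[0,1]$, $k\ge1$, with disjoint supports, such that $\chi_k=1$ near a point $E_k\in(0,1)$. On $\Omega=\{0,1,2,\dots\}$ put
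\begin{align*}
g_{E,0}(y)&=y+\sum_{k\ge1}\frac{\sigma_k}{q_k}\chi_k(E)\bigl(\sin2\pi q_ky+E-E_k\bigr),\\
g_{E,k}(y)&=y+\frac{\chi_k(E)}{2q_k},\qquad k\ge1 .
\end{align*}
Choose large integers $q_k$, and then small $0<\sigma_k\le1/10$, so that $\chi_k/q_k$ and the $k$-th term of the series have $C^k$ norm at most $2^{-k-1}$. This gives the required smoothness. Give the symbol $k\ge1$ probability $1/n_k$, where the $n_k$ are large integers with $\sum1/n_k\le1/2$. The remaining probability goes to the symbol $0$.

Let $E=E_k+\eps$ with $\eps\ge0$ small. Write $y_i=(W_i/2+z_i)/q_k$, where $W_i$ counts the occurrences of the symbol $k$. Then $z_i$ is as in Lemma \ref{l.cross}. At the symbol $0$ we have $s_i=(-1)^{W_i}\sigma_k$ and $\delta_i=\sigma_k\eps$, and at the other symbols $s_i=\delta_i=0$. For $\eps=0$ the sequence $z_i$ is bounded. Hence $\rho(E_k+\eps)-\rho(E_k)=\lim z_i/(iq_k)$.

Consider a block of $2n_k$ steps that starts with $\lfloor2z\rfloor=j$. With conditional probability at least an absolute constant $c>0$, we have $W_i\equiv j\pmod2$ throughout the second half, and the symbol $0$ occurs there at least $n_k/4$ times. Define $\eps_k$ by $\log(1/\eps_k)=\sigma_kn_k/(8C_1)$. For large $n_k$ we have $\eps_k\le\sigma_k$ and $\chi_k(E_k+\eps_k)=1$. Lemma \ref{l.cross} then gives
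\[
\rho(E_k+\eps_k)-\rho(E_k)\ge\frac c{4q_kn_k}=\frac{c\,\sigma_k}{32\,C_1q_k}\,(\log1/\eps_k)^{-1}.
\]
The factor in front of the logarithm does not depend on $n_k$, while $\eps_k\to0$ as $n_k\to\infty$. So we can take $n_k$ so large that $\eps_k<1/k$ and this factor exceeds $\eta(\eps_k)$. This proves (ii). \qed

\end{document}
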